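# Stable closed geodesics and stable nets of every shape in typical convex hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge3$, and let $\Gamma$ be a finite connected graph with all degrees at least $3$, or a circle if $n$ is odd. We prove that every convex hypersurface of $\mathbb R^{n+1}$ is a Hausdorff limit of smooth, positively curved ones that contain an embedded stable geodesic net of shape $\Gamma$, with every edge as dense as we like. Thus Synge's theorem is the only obstruction to the shape of a stable net. We also prove that a Baire-typical convex hypersurface of dimension $n\geq 2$ has a closed geodesic if and only if $n$ is odd, in which case its locally minimizing simple closed geodesics are dense.

The main tool is a connecting lemma for geodesics under perturbations that preserve convexity.

2020 *Mathematics Subject Classification.* Primary 53C22; Secondary 52A20, 37C20

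## 1. Introduction

### 1.1. Stable closed geodesics

How special must a convex body be if a loop of string is to stay on it? On a smooth body, we model the loop by a *stable* closed geodesic, meaning a non-degenerate one of Morse index zero. J. L. Synge showed that an orientable, even-dimensional manifold of positive curvature has none [Syn36]. W. Ziller found one in a positively curved homogeneous 3-sphere [Zil76]. H. Y. Cheng then constructed, for each odd $n\ge3$, a positively curved convex hypersurface of $\mathbb R^{n+1}$ that contains one [Che22]. His examples are smoothings of doubles of specially designed polytopes, so they bound very thin bodies.

We show that the shape of the body plays no role. An *ovaloid* is a smooth closed convex hypersurface with positive definite second fundamental form; in particular it has positive sectional curvature. Closeness of hypersurfaces refers to Hausdorff distance unless we say otherwise.

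**Theorem 1.1.** *Let $n\ge3$ be odd, let $K\subset\mathbb R^{n+1}$ be any convex body, and let $\varepsilon>0$. There is an ovaloid $M$ within $\varepsilon$ of $\partial K$ that contains a simple, stable closed geodesic which is $\varepsilon$-dense in $M$. Such a geodesic also exists for every Riemannian metric sufficiently $C^\infty$-close to that of $M$.*

When $\partial K$ is smooth, convexity makes this a $C^1$ approximation. It cannot be improved to $C^2$, because the averaging argument of H. B. Lawson and J. Simons [LS73] excludes stable closed geodesics and nets from all hypersurfaces $C^2$-close to a round sphere.

### 1.2. Stable geodesic nets

A *geodesic net* is a map from a connected graph whose edges are geodesics and whose outgoing unit tangent vectors sum to zero at each vertex. Vertices of degree 1 are impossible, and those of degree 2 can be erased. So the possible shapes are the circle and the graphs of minimum degree at least 3.

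Few shapes have been realized stably in convex hypersurfaces. For $n\ge 3$, Cheng obtained bouquets with $n$ loops [Che21] and figure eights [Che22]. The $\theta$ graph occurs on nearly round 2-spheres by J. Hass and F. Morgan [HM96], but I. Adelstein and F. Vargas Pallete showed that it is never stable on a positively curved 2-sphere [AV20]. A. Nabutovsky and F. Parsch asked whether every closed manifold of dimension at least 3 contains a $\theta$ graph [NP19, Problem 2.0.3]. For generic metrics, Y. Liokumovich and B. Staffa proved that geodesic nets are dense [LS24], and T. Talipov proved the same for weighted nets that are not unions of closed geodesics [Tal25]. These density results neither prescribe the graph nor give stability.

**Theorem 1.2.** *Let $n\ge3$ and let $\Gamma$ be a finite connected graph of minimum degree at least $3$, with loops and multiple edges allowed. Let $K\subset\mathbb R^{n+1}$ be any convex body, and let $\varepsilon>0$. There is an ovaloid $M$ within $\varepsilon$ of $\partial K$ that contains a simple, irreducible, stable geodesic net of shape $\Gamma$, each of whose edges is $\varepsilon$-dense in $M$. Such a net also exists for every Riemannian metric sufficiently $C^\infty$-close to that of $M$.*

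(*Simple* means injective. *Irreducible* means that no two edges are parallel at a vertex. All edges have multiplicity one.)

Call $\Gamma$ *admissible* if it has minimum degree at least 3, or if it is a circle and $n$ is odd. By Synge's theorem and Theorems 1.1 and 1.2, for $n\geq 3$ the shapes of stable nets in $n$-dimensional ovaloids are exactly the admissible ones.

### 1.3. Typical convex hypersurfaces

Convex bodies form a Baire space, and a property is *typical* if it holds outside a meagre set. P. M. Gruber proved that a typical convex surface in $\mathbb R^3$ has no closed geodesic at all [Gru91]. We determine what happens in every dimension.

A map $\Gamma\to\partial K$ of finite length is *locally minimizing* if no uniformly close map is shorter.

**Theorem 1.3.**

1. *Let $n\geq3$, let $\Gamma$ be admissible, and let $\varepsilon>0$. For an open dense set of convex bodies $K\subset\mathbb R^{n+1}$, the boundary $\partial K$ contains a simple, locally minimizing copy of $\Gamma$ whose edges are $\varepsilon$-dense. In particular, for odd $n$ a typical convex hypersurface has infinitely many locally minimizing simple closed geodesics, and their union is dense.*
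2. *For every even $n\ge2$, a typical convex hypersurface of $\mathbb R^{n+1}$ has no closed geodesic.*

## 2. Summary of Key Ideas

### 2.1. Closing geodesics with lenses

The main difficulty is a closing problem. L. Rifford closed geodesics by $C^1$-small changes of the metric [Rif12], but we must also keep the curvature positive. A $C^2$ closing lemma for metrics is known on surfaces [Iri15] and is open in higher dimensions; see [SCL26]. We do not prove one. We use the fact that convexity bounds curvature from only one side, so arbitrarily strong converging lenses are allowed.

From such lenses we build an *amplifier* of width $\rho$. It can join almost any incoming ray to almost any outgoing ray, once both are adjusted by $\rho^b$, where $b$ is as large as we please. The mechanism is the anti-integrable limit of S. Aubry and G. Abramovici [AA90]. A ray leaving the amplifier typically returns within time $\rho^{-2n}$. This leaves enough room to make the adjustments without disturbing the rest of the ray.

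### 2.2. Connecting amplifiers with switches

A conical ridge splits a thin beam into two beams that diverge at a fixed angle. Using such ridges, we arrange finitely many amplifiers so that the graph of beams between them is connected when directions are ignored. Invariance of Liouville measure then makes it connected as a directed graph. This use of recurrence is in the spirit of [BC04].

### 2.3. Stability from generic parallel transport

Cheng showed that stability in a flat manifold is a linear condition on parallel transport [Che21, Section 3]. We prove that this condition is generic for every admissible graph. We then make the curvature along the net small without changing its parallel transport.

### 2.4. Organization of content

Section 3 fixes notation. Section 4 proves the connecting lemma. Section 5 proves Theorems 1.1 and 1.2, and Section 6 proves Theorem 1.3.

## 3. Definitions and Notation

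### 3.1. Stable nets

We regard the circle as one vertex with one loop. Let $V$ be a continuous vector field along a geodesic net, piecewise smooth on the edges. Let $T$ be the unit tangent and $V^\perp$ the part of $V$ normal to it. The second variation of length is
$$Q(V)=\sum_e\int_e |\nabla_TV^\perp|^2-\langle R(V^\perp,T)T,V^\perp\rangle .$$
The net is *stable* if $Q(V)>0$ whenever $V^\perp\not\equiv0$. For closed geodesics and irreducible nets, this agrees with the definition in [Che21, Che22].

### 3.2. Convex hypersurfaces and charts

We use three standard facts; see [Sch93] and [BBI01, Section 10.2].

- Ovaloids are dense among convex hypersurfaces, and a local smooth modification that keeps the second fundamental form positive gives another ovaloid.
- When convex bodies converge, the intrinsic metrics of their boundaries converge uniformly.
- Shortest paths in a convex hypersurface do not branch.

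Let $\vartheta_\sigma$ be a smooth even convex function equal to $|s|$ for $|s|\ge\sigma$. The smoothed maximum $\max_\sigma(u,v)=\frac12(u+v+\vartheta_\sigma(u-v))$ preserves convexity, and also positivity of Hessians. The letter $\chi$ denotes a cutoff equal to 1 on the ball of radius $\frac12$ and supported in the unit ball.

A point of an ovaloid is *round* if a neighbourhood of it lies in a unit sphere. Near such a point we use a *central chart*. Put the centre of the sphere at the origin and write the hypersurface as
$$\{(x,1)/w(x)\},\qquad x=(t,y)\in\mathbb R\times\mathbb R^{n-1},\qquad w=\sqrt{1+|x|^2}+f .$$
The sphere is $f=0$. The second fundamental form is positive exactly when $\nabla^2w>0$. A geodesic $y(t)$ satisfies
$$y''=-\frac{\nabla^2w(v,v)}{|\mathbf n|^2}\Big(f_y-f_t\,y'-(f-x\cdot\nabla f)(y-ty')\Big),\tag{3.1}$$
where $v=(1,y')$ and $\mathbf n=(\nabla w,\,w-x\cdot\nabla w)$ is a normal vector. Indeed, modulo $(x,1)$ and $(v,0)$, the vector $(x,1)''$ equals $-\nabla^2w(v,v)\,\mathbf n/|\mathbf n|^2$. Now apply the linear map $\xi\mapsto\xi_y-\xi_ty'-\xi_{n+1}(y-ty')$, which kills both $(x,1)$ and $(v,0)$.

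Great circles are the lines $y=z_1+z_2t$. We identify such a line with $z=(z_1,z_2)\in\mathbb R^{2n-2}$. Near $z=0$, Euclidean distance is comparable to a fixed rotation-invariant distance $d$ between great circles.

## 4. Connecting Geodesics

This section proves the following connecting lemma.

**Proposition 4.1.** *Let $M$ be an ovaloid of dimension $n\ge2$. Let $v_1,\dots,v_{2l}$ be distinct unit vectors based at round points, let $p_1,\dots,p_s$ be other round points, and let $\varepsilon>0$. There is an ovaloid $M'$ within $\varepsilon$ of $M$, equal to $M$ near the base points, with geodesics $\gamma_1,\dots,\gamma_l$ such that:*

1. *$\gamma_e$ starts with velocity $v_{2e-1}$, ends with velocity $-v_{2e}$, and passes within $\varepsilon$ of every $p_j$;*
2. *these geodesics are nowhere tangent to themselves or to each other, except at pairs of endpoints where the $v_h$ are opposite.*

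### 4.1. Steering and separating geodesics

In the next two lemmas, $r$ is small, the ball $B(p,r)$ is round, great circles are oriented, and the constants depend only on $n$.

**Lemma 4.2.** *There are constants $a\ge 1$ and $C$ with the following property. Let $z_0$ be a great circle through $p$. There are ovaloids $M_\xi$, for $\xi\in\mathbb R^{2n-2}$ with $|\xi|\le r^a$, that equal $M$ outside $B(p,r)$. A geodesic arriving along a great circle $z$ with $d(z,z_0)\le r^a$ leaves along a great circle $\Theta_\xi(z)$. Here $\Theta_0(z)=z$, the map $\Theta$ is $C$-bi-Lipschitz in each variable separately, and $\xi\mapsto\Theta_\xi(z)$ covers the ball of radius $r^a/C$ about $z$.*

*Proof.* Use a central chart centred at $p$, with $z_0$ as the $t$-axis. Choose $\phi_1,\phi_2$ supported in $|t|<r/2$, with $\phi_i^{(j)}=O(r^{-2-j})$ and
$$\int t\phi_1=1,\qquad \int\phi_2=-1,\qquad \int\phi_1=\int t\phi_2=0.$$
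For $\xi=(\xi_1,\xi_2)$, put
$$f=(1+t^2)^{3/2}\,\langle\phi_1(t)\xi_1+\phi_2(t)\xi_2,\,y\rangle\,\chi(2y/r).$$
Since $\nabla^2f=O(r^{-3}|\xi|)$, this gives an ovaloid when $a>3$.

The tangent line $z(t)=(y-ty',y')$ of a geodesic satisfies $z'=(-ty'',y'')$. By (3.1) this is an equation $z'=H(t,z,\xi)$ with $H(t,z,0)=0$. The derivatives of $H$ in $(z,\xi)$ of order at most two are $O(r^{-a_0})$, for an absolute constant $a_0$. The choice of $\phi_i$ gives $\int\partial_\xi H(t,0,0)\,dt=I$. With $a=2a_0+4$, the variational equations give $\partial_z\Theta=I+O(r)$ and $\partial_\xi\Theta=I+O(r)$ in this chart. The claims follow. ∎

**Lemma 4.3.** *Let $z,z'$ be great circles with $p\in z\setminus z'$ and $d(z,z')\le r^3$. We can modify $M$ inside $B(p,r)$ so that the geodesic arriving along $z$ leaves along $z$, while the one arriving along $z'$ leaves along a great circle $z''$ with $r^2/C\le d(z,z'')\le Cr^2$.*

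*Proof.* Over the tangent plane at $p$, the sphere is the graph of $u_0(\varrho)=1-\sqrt{1-\varrho^2}$. The Clairaut constant $L$ of $z'$ satisfies $0<L=O(r^3)$. Let $\zeta$ be smooth and nondecreasing, equal to 0 near 0 and to 1 on $[1,\infty)$. Replace $u_0$ by the radial function $u$ that agrees with it for $\varrho\ge r/2$ and has
$$u'=u_0'+c\,r\,\chi(2\varrho/r)\,\zeta(\varrho/L).$$
For a small constant $c>0$ we have $u''>0$, so this is an ovaloid.

The geodesic along $z$ is a meridian, so it leaves along $z$. By Clairaut's relation, the other geodesic is rotated about the axis by the extra angle
$$2\int_L^{r}\Big(\sqrt{1+u'^2}-\sqrt{1+u_0'^2}\Big)\frac{L\,d\varrho}{\varrho\sqrt{\varrho^2-L^2}} .$$
The bracket lies between $0$ and $Cr^2$, and is at least $r^2/C$ on $[L,2L]$. The measure against which it is integrated has mass at most $\pi/2$, and gives mass $\pi/3$ to $[L,2L]$. So the angle is comparable to $r^2$. ∎

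### 4.2. Amplifiers

A *port* is an arc of round points of the form $\{y=0,\ |t|\le2t_*\}$ in a central chart, with $t_*<\frac12$. Its *sections* are $t=\pm t_*$, and its *zones* are $t_*<|t|\le2t_*$. Let $B_\rho$ be the set of lines with $|z|\le\rho$.

Let $\mu$ be the flux measure induced by Liouville measure on transversals to the geodesic flow. The flow preserves $\mu$. On lines, $\mu$ has a smooth positive density that does not depend on the section.

**Lemma 4.4.** *Fix a port and $b,\eta>0$. For all small $\rho$ we can modify $M$, within $|t|<t_*$ and $|y|\le\sqrt\rho$, to an ovaloid with the following properties. There are sets $\mathcal G^-,\mathcal G^+\subset B_\rho$ containing $0$, with $\mu(B_\rho\setminus\mathcal G^\pm)\le\eta\rho^{2n-2}$, such that:*

1. *geodesics entering at $t=-t_*$ along $\mathcal G^-$ cross to $t=t_*$ and leave along $\mathcal G^+$, and this is a bijection;*
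2. *for all $z\in\mathcal G^-$ and $z'\in\mathcal G^+$, some crossing geodesic enters within $\rho^b$ of $z$ and leaves within $\rho^b$ of $z'$.*

*All these geodesics stay in $|y|=O(\rho)$.*

We call this modification an *amplifier*, and we call the lines of $\mathcal G^\pm$ *good*.

*Proof.* We use a large parameter $m$, and set $\tau=m^{-A_1}$ and $\rho=m^{-A}$ with $1\ll A_1\ll A$. It is essential that $A_1$, $A$, and all exponents written $O(1)$ depend only on $n$. Multiplicative constants may depend on $b$, $\eta$ and the port. Put $Y=y/\rho$ and $P=y'/\rho$.

*Step 1: a thin lens.* Let $W(Y)$ be convex, with $W(0)=0$, $\nabla W(0)=0$, and derivatives of orders 1 to 4 bounded by $O(m^3)$. Let $\beta\ge0$ be a bump function of integral 1 on an interval of length $\tau$, with $\beta^{(j)}=O(\tau^{-1-j})$. Put
$$f=\rho^2(1+t^2)^{3/2}\beta(t)\,W(y/\rho)\,\chi(y/\sqrt\rho).$$
Apart from one nonnegative term containing $\nabla^2W$, the Hessian of $f$ is $O(\sqrt\rho\,\tau^{-3}m^3)$. So we obtain an ovaloid.

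On the region $|Y|_\infty\le5$, $|P|\le m^3$, equation (3.1) becomes
$$Y'=P,\qquad P'=-\beta\,\nabla W(Y)+E,\qquad \|E\|_{C^1}\le\rho^2(m/\tau)^{O(1)}\le1 .$$
In the variables $Y$ and $P+(\int^t\beta)\nabla W(Y)$, the right side has $C^1$ norm $m^{O(1)}$. The lens lasts for time $\tau$. So it acts as
$$(Y,P)\mapsto(Y,P-\nabla W(Y)),$$
up to an error of $\tau m^{O(1)}$ in $C^1$. The axis remains a geodesic.

*Step 2: a stage.* Choose an integer $N\ge Ab+3$, let $h=2t_*/(2N+1)$, and let $\eta'\ll\eta/N$. Choose a smooth 1-periodic function $g$ with $g(0)=0$, and a constant $c>0$, such that:

- the set $S=\{|g|\le\eta',\ |g'|\ge c\}$ contains $0$ and has density at least $1-\eta'$;
- on some interval where $|g'|\ge c$, the function $g$ takes all values in $[-30/h,30/h]$.

A small Morse function plus a narrow spike will do. We call the integer translates of this interval *full branches*. We apply $g$ to vectors coordinatewise.

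Let $\Lambda=m^2$. Write $L_\Lambda(Y,P)=(Y,P-\Lambda Y)$, and write $D(Y,P)=(Y+P/\Lambda,P)$ for free motion during time $1/\Lambda$. The map $L_\Lambda DL_\Lambda$ is $(Y,P)\mapsto(P/\Lambda,-\Lambda Y)$, which has order four. Hence
$$L_\Lambda\, D\,L_{2\Lambda}\,D\,L_{2\Lambda}\,D\,L_{2\Lambda}\,D\,L_\Lambda=I .$$
Realize this product by five lenses, but give the last one $\nabla W=\Lambda Y-g(mY)$. This $W$ is still convex. In each lens we prescribe $\nabla W$ only for $|Y|_\infty\le5$, and cut off the second derivative in each coordinate outside that range.

Follow the lenses by free motion for time $s=h-4/\Lambda$. The resulting *stage* has duration $h$. On $|Y|_\infty\le4$ with $P$ in any fixed bounded set, it is within $m^{-3}$ in $C^1$ of the map
$$(Y,P)\mapsto\big(Y+s(P+g(mY)),\ P+g(mY)\big).$$
Fill $[-t_*,t_*]$ with $2N+1$ stages, and let $(Y_j,P_j)$, for $0\le j\le2N+1$, be the states between them.

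*Step 3: good lines.* Let $\mathcal G^-$ consist of the lines of $B_\rho$ that leave in $B_\rho$ and for which all coordinates of $mY_0,\dots,mY_{2N}$ lie in $S$. Let $\mathcal G^+$ be the set of lines along which they leave.

While the condition on $S$ holds, each stage changes $z/\rho$ by $O(\eta')$. In particular $|Y_j|\le2$. Since $\mu$ is preserved, the condition first fails at a given stage on a set of measure $O(\eta'\rho^{2n-2})$. The lines that satisfy it throughout but leave $B_\rho$ have measure $O(N\eta'\rho^{2n-2})$. The constants in these bounds do not depend on $g$, $N$ or $\eta'$ once $m$ is large. This proves the measure bound and (1).

*Step 4: joining two lines.* For $|Y_j|_\infty,|Y_{j+1}|_\infty\le3$, the implicit function theorem expresses $P_j$ and $P_{j+1}$ as $O(m)$-Lipschitz functions of $(Y_j,Y_{j+1})$. A sequence $(Z_j)$ in this range comes from a geodesic exactly when
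$$s\,g(mZ_j)=Z_{j+1}-2Z_j+Z_{j-1}+e_j(Z_{j-1},Z_j,Z_{j+1}),\qquad1\le j\le2N,\tag{4.1}$$
for certain functions $e_j$ of size and Lipschitz constant at most 1.

Let $\bar Y_j$ be the sequence of the geodesic entering along $z$ for $j\le N$, and that of the geodesic leaving along $z'$ for $j>N$. Fix $Z_0=\bar Y_0$ and $Z_{2N+1}=\bar Y_{2N+1}$. Restrict the other unknowns as follows.

- For $j=N,N+1$, let $Z_j$ range over a product of rescaled full branches within $2/m$ of $\bar Y_j$.
- For the remaining $j$, let $Z_j$ range over a cube of radius $c'/m$ about $\bar Y_j$, on which $|g'|\ge c/2$. Here $c'>0$ is a small constant.

For $j=N,N+1$, the right side of (4.1) has coordinates of size at most 13. For the remaining $j$, it is within $O(1/m)$ of $s\,g(m\bar Y_j)$. In both cases we can invert the left side within the chosen range. This turns (4.1) into a fixed point equation for a contraction with constant $O(1/m)$, so it has a solution.

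Put $d_j=|Z_j-\bar Y_j|$. Then $d_0=0$, $d_N\le1$, and $d_j\le(C/m)\max(d_{j-1},d_j,d_{j+1})$ for $1\le j<N$. Therefore $d_1=O(m^{1-N})$, and likewise $d_{2N}=O(m^{1-N})$. The entering and leaving lines are thus within $O(m^{2-N})$ of $z$ and $z'$, which is less than $\rho^b$. ∎

### 4.3. Linking ports with switches

Suppose that finitely many disjoint ports carry amplifiers with the same parameters. For an oriented port $i$, let $I_i$ and $O_i$ be the sets of unit vectors along lines of $B_\rho$ at its entrance and exit sections. Let $\Sigma$ be the union of these sets over both orientations of all ports.

The first return map $\mathcal R$ of the geodesic flow to $\Sigma$ is defined almost everywhere and preserves $\mu$. An *excursion* from $i$ to $j$ is the geodesic from some $v\in O_i$ to $\mathcal Rv\in I_j$.

**Lemma 4.5.** *Given the data of Proposition 4.1, there are disjoint ports and a constant $q>0$ with the following properties.*

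1. *There is a port within $\varepsilon/2$ of each $p_j$. Each $v_h$ starts a short great circle arc, its* terminal arc, *that leads along a port of its own to the entrance section. This arc meets no other port and no other base point.*
2. *For every $b$, every small $\eta$, and then every small $\rho$, there is an ovaloid $M_\rho$ within $\varepsilon/2$ of $M$ with an amplifier at each port. It is round near the terminal arcs and the ports, apart from the amplifiers.*
3. *Draw an arrow $i\to j$ if the excursions from $i$ to $j$ in $M_\rho$ have measure at least $q\rho^{2n-2}$. This directed graph on the oriented ports is strongly connected.*

*Proof. Step 1: a broken geodesic.* Choose a short round arc through each $p_j$. Choose another through the base point of each $v_h$ and tangent to $v_h$, using one arc for two opposite vectors. Join these arcs in sequence, each time by two minimizing geodesics through a generic round point.

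A minimizing geodesic from $x$ to $y$ contains a given third point only if $y$ lies in a set of measure zero. So we may assume that no endpoint of a segment lies anywhere else on the resulting broken geodesic. In particular no two segments overlap, and there are finitely many crossings.

Put ports on the arcs as required by (1), and put a port on each joining segment. Keep all ports away from crossings and corners. Regard the final endpoint as a corner at which the path turns back, through the angle $\pi$.

*Step 2: switches.* Consider a corner with turning angle $\theta\in(0,\pi]$. Choose a round ball about it that misses the ports, the terminal arcs and the other segments. Write the ball as the graph of $u_0=1-\sqrt{1-|x|^2}$, where $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$ and the path lies over $x''=0$.

Let $\delta=\theta/J$ for a large odd integer $J$, and define $\kappa>0$ by $\sqrt{1+\kappa^2}=1+\delta/\pi$. Replace $u_0$ by
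$$u=\max\nolimits_{\kappa^2/2}\big(u_0,\ \kappa^2+\kappa|x'|\big).$$
This convex function equals $u_0$ for $|x|\ge3\kappa$. Near the origin, its graph is the product of a flat cone with $\mathbb R^{n-2}$. By symmetry, the meridians over rays in the $x'$-plane are geodesics.

A straight line passing the tip of the cone sweeps out the polar angle $\pi+\delta$. So a thin beam arriving along a meridian with heading $\psi$ splits into two beams, which leave along the meridians with headings $\psi\pm\delta$. Measure headings so that the path arrives with heading $0$. We obtain a chain of beams
$$\mathrm{in}(0)\to\mathrm{out}(\delta)\leftarrow\mathrm{in}(2\delta)\to\mathrm{out}(3\delta)\leftarrow\cdots\to\mathrm{out}(J\delta),$$
whose two ends are the segments at the corner. The intermediate meridians are distinct from each other and from those segments. Put a new port on each of them, in the part of the ball that is still round.

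Call an ordered pair of oriented ports a *link* if they are consecutive along the path with no turn between them, or if they are joined by a beam in such a chain. Also include the reversals of these pairs. Ignoring directions, the links connect all oriented ports, because the final corner joins the two orientations of the path. Let $k$ be the number of oriented ports.

*Step 3: the measure of a link.* Along a link through a switch, consider the lines whose angular momentum in the $x'$-plane has the appropriate sign. Unfolding the cone shows that the flow acts on them as the restriction of a local diffeomorphism $\Phi$ with $\Phi(0)=0$.

Choose a closed ball $\mathcal B$ on which the linearized angular momentum has that sign, such that $\mathcal B$ and $D\Phi(0)\mathcal B$ lie in the open unit ball. For small $\rho$, the lines of $\rho\mathcal B$ arrive in the interior of $B_\rho$. They stay at distance at least $c\rho$ from $\{x'=0\}$. Links that pass no switch are treated in the same way, without the sign condition.

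Now replace $|x'|$ by $\vartheta_{\rho^2}(|x'|)$, which does not affect these beams. Then replace $u$ by $(1-\lambda)u+\lambda u_0$, with $\lambda>0$ so small that the beams still arrive in $B_\rho$. Insert the amplifiers. This gives an ovaloid $M_\rho$ in which every link carries excursions of measure at least $q_0\rho^{2n-2}$, where $q_0>0$ is independent of $b$, $\eta$ and $\rho$.

*Step 4: strong connectivity.* Let $U$ be a nonempty proper set of oriented ports, and put $\Sigma_U=\bigcup_{i\in U}(I_i\cup O_i)$. Some link joins $U$ and its complement. Since $\mathcal R$ moves equal measures into and out of $\Sigma_U$, it moves at least $q_0\rho^{2n-2}$ out.

By Lemma 4.4(1), outside a set of measure $2k\eta\rho^{2n-2}$, every step of $\mathcal R$ is a crossing $I_i\to O_i$ or an excursion. So if $\eta<q_0/(4k)$ and $q=q_0/(2k^2)$, some arrow leaves $U$. ∎

### 4.4. The construction of connecting geodesics

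*Proof of Proposition 4.1.* With $a$ from Lemma 4.2, put
$$r=\rho^{2n+3},\qquad b=(2n+3)(3a+1)(a+1).$$
Apply Lemma 4.5. We fix $\eta$ small in Step 1, and then take $\rho$ small.

For each $e$, choose a directed walk from the port of $v_{2e-1}$ to the reversed port of $v_{2e}$ that visits every oriented port. Its length can be bounded in terms of $k$.

*Step 1: choosing excursions.* For each step of each walk, choose a corresponding excursion independently at random, using normalized $\mu$. Each excursion has two *ends*. We direct each end towards its port, so it is a line of $B_\rho$ approaching a section through a zone. We also count the terminal arcs as ends; their line is $0$, which is good.

The ends of excursions have probability densities at most $C\rho^{2-2n}$, with $C$ independent of $\eta$ and $\rho$. Fix a large constant $C_1$ depending only on the constant in Lemma 4.2 and the charts. With positive probability, the following all hold.

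- **(a)** Every excursion has length at most $\rho^{-2n}$.
- **(b)** Every end of an excursion is at least $\rho^2$ from $\partial B_\rho$, from $0$, and from the ends of the other excursions.
- **(c)** Every end $z$ of an excursion is good, and the lines that are not good fill at most a fraction $\sqrt\eta$ of the ball of radius $C_1r^a$ about $z$.

Indeed, the integral of the return time over $\Sigma$ is at most the volume of the unit tangent bundle, which is bounded. So (a) fails with probability $O(\rho^2)$. Condition (b) fails with probability tending to zero. By Fubini's theorem and Markov's inequality, (c) fails with probability $O(\sqrt\eta)$ when (b) holds.

The two ends of one excursion may lie in the same zone and be arbitrarily close. They are distinct, since a geodesic cannot be its own reverse. Call them a *close pair* if their distance is at most $r^{3a}$.

*Step 2: finding room.* We will make a bounded number of modifications in each zone. Each is made in a new *window*, a fixed small round ball centred on the zone. The windows are disjoint and are used in order of approach to the section. Each modification changes only the remaining part of one end or one close pair, and moves it by $o(\rho^2)$.

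By (a), the chosen curves pass through a window $O(\rho^{-2n})$ times. A passage along a line of $B_\rho$, in either direction, continues to the section and meets $\Sigma$. So it is an end. By (b), all other passages stay at distance at least $\rho^2/C$ from the ends, as unoriented great circles.

If two great circles are at distance at least $\theta$, then the points of one that lie within $r'$ of the other have total length $O(r'/\theta)$. This gives the following observation.

> $(*)$ Suppose that an end, or a close pair, is at distance at least $\theta$ from all other passages through a window, and that $r'=O(\theta\rho^{2n+1})$. Then for a set of points $p$ of positive length on that end, $B(p,r')$ lies in the window and meets no other passage.

*Step 3: close pairs.* Let $z,z'$ be a close pair. By $(*)$ with $\theta=\rho^2/C$, we can apply Lemma 4.3 in a ball of radius $r^a$ that misses all other passages. The two ends are now at distance comparable to $r^{2a}$, but the second may no longer be good.

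In the next window, apply Lemma 4.2 with radius $r$ to both ends at once. By (c) and the bi-Lipschitz bound, each end fails to be good for a fraction $O(\sqrt\eta)$ of the parameters $\xi$. Choose $\xi$ so that both are good. Their distance remains greater than $r^{3a}$.

*Step 4: joining the ends.* All ends are now good, and those in a common zone are at least $r^{3a}$ apart. Each visit of a walk to a port pairs two ends on opposite sides of its amplifier. Lemma 4.4(2) supplies a crossing geodesic whose entering and leaving lines are within $\rho^b$ of these two ends.

Treat the ends one at a time. By $(*)$, apply Lemma 4.2 in a ball of radius $r'=r^{3a+1}$ that meets only the given end. Since $\rho^b=(r')^{a+1}$, we can steer this end exactly onto the line of its crossing geodesic. This changes the distances between ends by a negligible amount. The crossing geodesics themselves do not meet the windows.

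The terminal arcs, crossing geodesics and excursions now join to form geodesics $\gamma_e$ satisfying (1).

Finally, suppose that (2) fails. Two tangent passages lie on one complete geodesic. Unless they merely abut at endpoints, one of them therefore runs along a terminal piece of the other, starting at its base point. It cannot stop on that terminal arc, which contains no other base point. So the steering ball of that terminal arc is crossed twice, contrary to its choice. ∎

## 5. Stable Geodesic Nets

### 5.1. Generic parallel transport is rigid

Let $n\geq 3$ and let $G$ be a geodesic net of admissible shape in an ovaloid. Unless $G$ is a circle, assume that it is irreducible and that the edge directions at each vertex $x$ lie in a 3-dimensional subspace $A_x$ of the tangent space.

For an edge $e$ from $x$ to $y$, let $\pi_e^-$ and $\pi_e^+$ be the projections onto its normal spaces at $x$ and $y$. Let $\mathcal O_e$ be the connected component, in the space of isometries between these normal spaces, that contains parallel transport along $e$. Call $(P_e)\in\prod_e\mathcal O_e$ *rigid* if the equations
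$$P_e\pi_e^-v_x=\pi_e^+v_y\qquad\text{for all edges }e\tag{5.1}$$
force all these projections of the vectors $v_x$ to vanish. For bouquets, this is Cheng's condition on parallel defect kernels.

**Lemma 5.1.** *The rigid tuples are open and dense in $\prod_e\mathcal O_e$.*

*Proof.* Rigidity is the nonvanishing of some minor, which is an analytic function on a connected manifold. So it suffices to find one rigid tuple. For the circle, $n$ is odd and we take $-I\in SO(n-1)$.

Otherwise, split the tangent space at each vertex as $A_x\oplus\mathbb R^{n-3}$, and take $P_e=P'_e\oplus P''_e$. Let $P''_e=-I$ on one edge that lies in a cycle, and $P_e''=I$ on all other edges. Then (5.1) forces the $\mathbb R^{n-3}$ components to vanish.

The map $P_e'$ is an isometry between two planes, and the requirement $P_e\in\mathcal O_e$ fixes its orientation class. Choose isometric complex coordinates $\ell_e^\pm$ on the two planes so that this class consists of the multiplications by unit complex numbers. Extend $\ell_e^\pm$ to $A_x$ and $A_y$ by orthogonal projection. Taking the same multiplier $\zeta$ on every edge, (5.1) becomes
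$$\ell_e^+(v_y)=\zeta\,\ell_e^-(v_x),\qquad \bar\ell_e^-(v_x)=\zeta\,\bar\ell_e^+(v_y).$$
Regard this as a complex linear system on $\bigoplus_xA_x\otimes\mathbb C$, depending polynomially on $\zeta\in\mathbb C$.

At $\zeta=0$ the system decouples. Each half-edge at $x$ requires $v_x$ to be killed by an isotropic covector, whose real and imaginary parts span the plane normal to that half-edge. Non-parallel half-edges give different points of the smooth conic of isotropic covectors in $\mathbb{CP}^2$. Three distinct points of a smooth conic are not collinear, so $v_x=0$.

The system is therefore injective for all but finitely many $\zeta$, and in particular for some $\zeta$ with $|\zeta|=1$. ∎

### 5.2. Perturbing and flattening a net

We use a standard local perturbation; compare [ST93]. Let $\gamma$ be a geodesic arc, and let $J$ be a compact set of interior parameters at which it has no self-intersections. Suppose that a curve $\tilde\gamma$ in $\mathbb R^{n+1}$ is $C^\infty$-close to $\gamma$ and is a geodesic of $M$ outside $J$. Then $\tilde\gamma$ is a geodesic in a $C^\infty$-close ovaloid that differs from $M$ only near $\gamma(J)$.

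To see this, seek the new ovaloid as a normal graph over $M$. It must contain $\tilde\gamma$ and be orthogonal to the principal normal of $\tilde\gamma$. This prescribes a small 1-jet along a curve of $M$, vanishing outside $J$. Extend this jet and cut it off.

**Lemma 5.2.** *Let $G$ be as in Section 5.1. Suppose that its edges have no tangencies and each contain a round arc, and that its vertices are distinct points. After a $C^\infty$-small perturbation of $M$ and $G$, fixing $G$ near its vertices, the net is simple and its parallel transport is rigid.*

*Proof.* The net has finitely many multiple points. So each edge contains a short arc $(\cos t,\sin t,0)$, in suitable coordinates, that misses the rest of the net. Let $\phi\not\equiv0$ be a smooth function supported in this arc. Replace the arc by
$$\gamma_\epsilon=(\cos t,\sin t,\epsilon\omega(t)),\qquad\omega=\phi e_1+\phi'e_2\in\mathbb R^{n-1}.$$
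A parallel normal field $V$ is orthogonal to $\gamma_\epsilon'$ and $\gamma_\epsilon''$, and $V'$ lies in their span. Differentiating the orthogonality relations shows that its $\mathbb R^{n-1}$ component $v$ satisfies
$$v'=-\epsilon^2\langle v,\omega'+\omega'''\rangle\,\omega''+O(\epsilon^4).$$
Parallel transport fixes $e_3,\dots,e_{n-1}$, and rotates the $e_1e_2$-plane by the angle
$$-\epsilon^2\int\big(\phi'''^2-\phi''^2\big)+O(\epsilon^4).$$
The integral is positive by Wirtinger's inequality, since the support is short. Replacing $e_2$ by $-e_2$ reverses the sign, so every small angle occurs. Doing this for all coordinate planes on disjoint arcs, we reach a neighbourhood of the original $P_e$ in $\mathcal O_e$. By Lemma 5.1 we can make $(P_e)$ rigid.

Now consider a multiple point. Some edge passes through it at an interior parameter. Since $n\ge3$, there are geodesic arcs arbitrarily close to this passage that miss the other strands. Splice one into the edge, using cutoffs on two nearby arcs that meet no other strand, and apply the local perturbation above. Repeating this removes all multiple points. Rigidity is open, so it persists. ∎

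**Lemma 5.3.** *Let $G$ be a simple net in an ovaloid $M$, with rigid parallel transport. Then $G$ is a stable geodesic net in some ovaloid arbitrarily close to $M$.*

*Proof.* As in [Che21], on an edge $e$ from $x$ to $y$ we have
$$\operatorname{length}(e)\int_e|\nabla_TV^\perp|^2\ge|P_e\pi_e^-V(x)-\pi_e^+V(y)|^2 .$$
By rigidity, the left sides control the values of $V^\perp$ at the vertices. Hence there is $c>0$ such that
$$\sum_e\int_e|\nabla_TV^\perp|^2\ge c\max|V^\perp|^2 .\tag{5.2}$$

Let $h$ be the second fundamental form. On the normal space of an edge, define the positive form
$$S(V,V)=h(V,V)-h(T,V)^2/h(T,T).$$
The Gauss equation gives $\langle R(V,T)T,V\rangle=h(T,T)S(V,V)$. Extend $S$ by zero in the direction $T$. Then $h-\alpha S$ is positive definite for $0\le\alpha<1$.

Use Fermi coordinates $(t,y)$ along each edge. Choose $\alpha(t)\in[0,1)$, vanishing near the vertices, so that $\int(1-\alpha)$ is very small. For small $\sigma$, choose a logarithmic cutoff $\psi$ with values in $[0,1]$. It equals 1 near 0, vanishes beyond $\sigma$, and satisfies $|\varrho\psi'|+|\varrho^2\psi''|\le\sigma$. Displace $M$ inwards by
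$$f=-\tfrac12\,\alpha(t)\,\psi(|y|)\,S_t(y,y).$$
The new second fundamental form is $h-\alpha\psi S+O(\sigma)$, so we obtain an ovaloid.

Both $f$ and $df$ vanish along $G$. So $G$ remains a geodesic net with the same parallel transport, while the curvature term in $Q$ is multiplied by $1-\alpha$. Stability now follows from (5.2). ∎

### 5.3. The construction of stable nets

*Proof of Theorems 1.1 and 1.2.* Approximate $\partial K$ by an ovaloid, and choose a finite set of points that is very dense in it. Rescale so that all its principal curvatures exceed 1.

Near each chosen point, write the ovaloid as a graph $u$ over its tangent plane. Replace $u$ by $\max_\sigma(u,u_0+2\sigma)$, where $u_0$ describes the tangent unit sphere. For small $\sigma$, this changes $u$ only near the point and creates a round patch there. Choose a point $p_j$ in each patch, and place the vertices of $\Gamma$ at other, distinct round points.

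For the circle, choose two opposite unit vectors at the vertex. At a vertex of degree $d\ge3$, choose $d$ pairwise non-parallel unit vectors that sum to zero and lie in a 3-dimensional subspace. We can use a regular $d$-gon if $d$ is odd, a regular tetrahedron if $d=4$, and a triangle together with a generically rotated regular $(d-3)$-gon otherwise.

Pair these vectors according to the edges of $\Gamma$, and apply Proposition 4.1. This gives a geodesic net whose edges are very dense. Lemmas 5.2 and 5.3 make it simple and stable. All the approximations can be made as close as we like, so we may undo the rescaling.

It remains to prove persistence, for which we use the usual finite-dimensional reduction. Subdivide the net into short segments. Let each node that is not a branch vertex move in a small disc transverse to the net, and let the branch vertices move freely. The length of the broken net is a smooth function of the nodes. Its Hessian at $G$ is the restriction of $Q$ to broken Jacobi fields, so $G$ is a non-degenerate local minimum.

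This minimum persists for $C^\infty$-close metrics. Criticality on a transverse disc rules out a corner there, so the new minimum is a geodesic net. It is stable because its index form splits into this Hessian and the positive Dirichlet forms of the short segments. Simplicity, irreducibility and strict $\varepsilon$-density are open conditions. ∎

## 6. Typical Convex Hypersurfaces

### 6.1. Persistence under Hausdorff perturbations

*Proof of Theorem 1.3(1).* Let $G\subset M$ be given by Theorem 1.1 or 1.2, with $\varepsilon/2$ in place of $\varepsilon$. Such $M$ are dense, so it suffices to treat all bodies $K'$ with $\partial K'$ close to $M$.

Subdivide $G$ as above. For each node, let $D_i$ be a small closed Euclidean ball about it. Unless the node is a branch vertex, intersect this ball with the hyperplane orthogonal to $G$ at the node. On $\prod_i(D_i\cap\partial K')$, minimize the sum of the intrinsic distances between adjacent nodes. Join the minimizing nodes by shortest paths to obtain a map $G':\Gamma\to\partial K'$.

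When $\partial K'=M$ the unique minimizer is $G$. Since intrinsic metrics converge, $G'$ converges uniformly to $G$ as $\partial K'\to M$. In particular its edges are eventually $\varepsilon$-dense.

Every map in a fixed small uniform neighbourhood of $G$ meets the sets $D_i$ in the correct order. So it is at least as long as $G'$, which proves that $G'$ is locally minimizing. Non-adjacent segments of $G'$ are disjoint because they are close to those of $G$. Adjacent segments meet only at their common node because shortest paths do not branch. Hence $G'$ is simple.

For the last assertion, intersect these open dense sets over $\varepsilon=1,\frac12,\frac13,\dots$ ∎

### 6.2. Even dimensions

We use the fact that the interior of a shortest path on the boundary of a convex polytope in $\mathbb R^{n+1}$ avoids all faces of dimension at most $n-2$ [MP08, Section 1]. A closed geodesic is therefore a polygon that crosses *ridges*, the $(n-1)$-dimensional faces, transversally. At a crossing, its unit velocity jumps by $-\lambda(\nu^-+\nu^+)$, where $\nu^\pm$ are the outer unit normals of the two facets and $\lambda>0$.

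*Proof of Theorem 1.3(2).* For an integer $\ell\geq 1$, an *$\ell$-geodesic* is a unit-speed closed curve of length at most $\ell$ such that $\operatorname{dist}(\gamma(s),\gamma(t))=|s-t|$ whenever $|s-t|\le1/\ell$. Every closed geodesic is an $\ell$-geodesic for some $\ell$. Limits of $\ell$-geodesics are $\ell$-geodesics, so the bodies that have one form a closed set. We show that its complement is dense.

Polytopes with arbitrarily small facets are dense. Let $P=\{w\le1\}$ be one whose facets are very small in terms of $\ell$, where $w$ is its piecewise linear gauge function about an interior point. Its $\ell$-geodesics form a compact set $\mathcal C$.

*Step 1: a test function for each geodesic.* Let $\gamma\in\mathcal C$, and let $\gamma_0$ be the prime geodesic that it covers. Since $n$ is even, Synge's argument gives a parallel unit normal field $X$ along $\gamma_0$. At each ridge crossing $x_i$, let $Y_i\neq0$ be the vector tangent to the ridge of the form $X+a_i\gamma'$. The number $a_i$ is the same on both sides of the ridge.

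The curve $\gamma_0$ consists of at most $\ell^2+1$ shortest paths, and any two of them share at most two points. It has an embedded arc of length $1/\ell$, which crosses many ridges because the facets are small. So some crossing $x_{i_0}$ is not a multiple point of $\gamma_0$.

Choose a piecewise linear, positively homogeneous function $\psi_\gamma$ that is linear near $x_{i_0}$, with $\partial_{Y_{i_0}}\psi_\gamma=1$, and that vanishes near the other crossings. Choose a neighbourhood $U_\gamma$ of $\gamma$ in $\mathcal C$ whose members cross the same ridges in the same order, at points in these neighbourhoods. After unfolding, such a geodesic and $\gamma$ are translation axes of one isometry. So they are parallel in each facet.

*Step 2: the perturbation.* Cover $\mathcal C$ by finitely many $U_\gamma$. Choose linear forms $l_j$ whose kernels cut $\mathbb R^{n+1}$ into cones on which $w$ and all the chosen $\psi_\gamma$ are linear. For small coefficients $c_\gamma$, the function
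$$\psi=\sum_j|l_j|+\sum_\gamma c_\gamma\psi_\gamma$$
is convex. Put $P_\epsilon=\{w+\epsilon\psi\le1\}$. We claim that for generic $(c_\gamma)$ and small $\epsilon>0$, the polytope $P_\epsilon$ has no $\ell$-geodesic.

Suppose instead that $\ell$-geodesics $\gamma_\epsilon$ exist for a sequence $\epsilon\to0$. We may assume that they converge to a member of some $U_\gamma$. They have a bounded number of corners, since a shortest path meets each facet in a connected set. After radial projection to $\partial P$ and unfolding, each corner has angle $O(\epsilon)$. So they cross the ridges of $P$ in the same order as $\gamma$, and their velocities converge to those of $\gamma$.

*Step 3: balancing momentum.* We add up the jumps of $\langle\gamma_\epsilon',X\rangle$ around the closed curve, regarding $X$ as a constant vector over each passage through a facet of $P$.

At a corner lying over the interior of a facet of $P$, the velocity jumps by $O(\epsilon)$, in a direction within $O(\epsilon)$ of the normal of that facet. The contribution is $O(\epsilon^2)$.

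At the corner over the $i$th ridge crossing, $\partial_{Y_i}w=0$ on both sides. The formula for the velocity jump shows that $\langle\gamma_\epsilon',Y_i\rangle$ jumps by
$$-\epsilon\Lambda_i\,\partial_{Y_i}\psi+o(\epsilon),$$
where $\Lambda_i>0$ depends only on $\gamma$. Also,
$$\langle\gamma_\epsilon',\gamma'\rangle=1-\tfrac12|\gamma_\epsilon'-\gamma'|^2$$
jumps by $o(\epsilon)$. Indeed, $|\gamma_\epsilon'-\gamma'|$ tends to zero and jumps by $O(\epsilon)$, since the rotations across the ridge for $P$ and $P_\epsilon$ differ by $O(\epsilon)$. As $Y_i=X+a_i\gamma'$, the jump of $\langle\gamma_\epsilon',X\rangle$ is also $-\epsilon\Lambda_i\,\partial_{Y_i}\psi+o(\epsilon)$.

The jumps sum to zero. Passing to a subsequence on which the cones containing the crossings are fixed, we obtain
$$\sum_i\Lambda_i\,\partial_{Y_i}\psi=0 ,$$
where each derivative is taken in the corresponding cone. This is an affine equation in the coefficients, and the coefficient of $c_\gamma$ is a positive multiple of $\Lambda_{i_0}$. Only finitely many such equations can arise, so generic coefficients satisfy none of them. This proves the claim.

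The bodies with a closed geodesic thus form a countable union of closed, nowhere dense sets. ∎
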